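\documentclass{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\vac}{|0\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ot}{\otimes}
\newcommand{\tens}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wf}{\widetilde f}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

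\title{Field Algebras with Prescribed $\la$-Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakalov and Kac made the tensor algebra over a Leibniz conformal algebra
into a field algebra. We show that the Jacobi identity is not needed for
this, and that the $\la$-product may be non-linear. As an application, we
answer their question on the Zhu algebra of a field algebra.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Field algebras \cite{BK}, also called nonlocal vertex algebras \cite{L},
stand to vertex algebras as associative algebras stand to commutative ones.
The multiplication $Y(a,z)b=\sum_n a_{(n)}b\,z^{-n-1}$ of a field algebra is
determined by the translation operator $T$ and two operations: the
\emph{$\la$-product} $a_\la b=\sum_{n\ge0}\la^n a_{(n)}b/n!$, which records
the singular part, and the product $a.b=a_{(-1)}b$. In a vertex algebra they
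satisfy the Jacobi identity
\begin{equation}\label{jac}
(a_\la b)_{\la+\mu}c=a_\la(b_\mu c)-b_\mu(a_\la c)
\end{equation}
and the Wick formula
\begin{equation}\label{wick}
a_\la(b.c)=(a_\la b).c+b.(a_\la c)+\int_0^\la(a_\la b)_\mu c\,\di\mu\,.
\end{equation}

The counterpart of a free associative algebra is the tensor algebra
$\tens(R)$ over a $\CC[T]$-module $R$. Given a $\la$-product on $R$, one
looks for a field algebra structure on $\tens(R)$ which extends it and
satisfies $a.C=a\ot C$ for $a\in R$. We call such a structure
\emph{admissible}. Bakalov and Kac \cite[Theorem~5.1]{BK} constructed one when
$R$ is a Leibniz conformal algebra, that is, when the $\la$-product takes
values in $R[\la]$ and satisfies \eqref{jac}. Their structure is singled out
by the $n$-th product axiom for the generators, and this axiom forces
\eqref{jac}.

In this paper both hypotheses on the $\la$-product are removed. The idea is
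to omit from \eqref{wick} the one term in which $a$ and $b$ have changed
places. What remains is the \emph{free Wick formula}
\begin{equation}\label{free}
a_\la(b.c)=(a_\la b).c+\int_0^\la(a_\la b)_\mu c\,\di\mu\,.
\end{equation}
Our first result (Theorem~\ref{thm:A}) is that for \emph{every} conformal
algebra $R$ there is a unique admissible structure on $\tens(R)$ satisfying
\eqref{free} for $a,b\in R$. The same is true for every non-linear conformal
algebra in the sense of De Sole and Kac \cite{DK}, where the $\la$-product
takes values in $\tens(R)[\la]$ and is subject only to sesquilinearity and a
grading condition. This structure has a universality property, and its
products of fields are rational.

The grading condition cannot be dropped if one insists on \eqref{free}
(Example~\ref{ex:no}). Our second result (Theorem~\ref{thm:B}) is that it is
nevertheless unnecessary for existence: if $R$ is countably generated or
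free, then \emph{any} sesquilinear map $R\ot R\to\tens(R)[\la]$ extends to an
admissible structure. This second construction depends on choices. For free
$R$, they can be made so that a given vertex algebra which is strongly
generated by $R$, with the given $\la$-product, is a quotient of the field
algebra $\tens(R)$. This extends \cite[Remark~6.13]{BK} from Lie conformal
algebras to non-linear ones, such as $W$-algebras. The only case in which we
leave existence open is that of an ungraded $\la$-product on a module which
is neither countably generated nor free.

Bakalov and Kac also asked whether Zhu's construction \cite{Z} gives an
associative algebra for every $\ZZ_+$-graded field algebra
\cite[Section~8]{BK}. Theorem~\ref{thm:A} provides a counterexample
(Proposition~\ref{prop:zhu}).

Besides \cite{BK}, the closest earlier work is \cite{DK}. There the two
products are extended to $\tens(R)$ by means of \eqref{wick}, and a quotient
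of $\tens(R)$ is shown to be a vertex algebra under skewsymmetry and a form of
\eqref{jac}. No field algebra structure on $\tens(R)$ itself is obtained.
Structures on the tensor algebras of free bosons and fermions, with the usual
relations between creation and annihilation operators, are constructed in
\cite{H,FQ,FHQ}. The reconstruction theorem of Meddour \cite{M} assumes weak
locality of the generating fields, which again gives the $n$-th product axiom
for them. Formula \eqref{free} is modelled on the full Fock space and the Wick
products of free probability \cite{V,BKS}; see Example~\ref{ex:fock}.

\section{Preliminaries}\label{sec:pre}

We work over $\CC$ and follow the terminology of \cite{BK}, which we cite by
the numbering of its arXiv version. Let $V$ be a vector space with a vector
$\vac$ and an operator $T$. A \emph{state--field correspondence} is a linear
map $A\mapsto Y(A,z)=\sum_nA_{(n)}z^{-n-1}$ from $V$ to $\Hom(V,V((z)))$ such
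that
\[
Y(\vac,z)=I_V,\qquad Y(A,z)\vac=e^{zT}A,\qquad
[T,Y(A,z)]=Y(TA,z)=\pa_zY(A,z).
\]
We write $Y(A,z)=A(z)=A_+(z)+A_-(z)$, where $A_-(z)$ contains the negative
powers of $z$. Thus $A_+(z)B=(e^{zT}A).B$ and
$A_\la B=\Res_ze^{\la z}A_-(z)B$. The symbol $i_{z,w}$ means expansion in
non-negative powers of $w$. Translation invariance gives
$e^{wT}A(z)e^{-wT}=Y(e^{wT}A,z)=i_{z,w}A(z+w)$.

A triple $(A,B,C)$ of elements of $V$ is \emph{associative} if, for some
$n\ge0$,
\begin{equation}\label{assoc}
(x+w)^n\,Y(A(x)B,w)C=(x+w)^n\,i_{x,w}A(x+w)B(w)C.
\end{equation}
If all triples are associative, $V$ is a \emph{field algebra}. We use a
standard reformulation (cf.\ \cite{L}). Throughout the paper $x=z-w$. The space
\[
\cO=V[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]
\]
has two injective expansion maps, $\iota_1\colon\cO\to V((z))((w))$ and
$\iota_2\colon\cO\to V((w))((x))$.

\begin{lemma}\label{lem:F}
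A triple $(A,B,C)$ is associative if and only if there is an element
$F=F_{A,B,C}\in\cO$ such that
\[
\iota_1F=A(z)B(w)C,\qquad \iota_2F=Y(A(x)B,w)C.
\]
\end{lemma}
\begin{proof}
If \eqref{assoc} holds, its two sides lie in
$V((w))((x))\cap V((x))((w))=V[[x,w]][x^{-1},w^{-1}]$. Dividing by $z^n$
gives $F$. Conversely, take $n$ to be the order of the pole of $F$ at $z=0$.
\end{proof}

If $A$, $B$ or $C$ is $\vac$, the triple is associative, with $F=B(w)C$,
$A(z)C$ or $e^{wT}A(z-w)B$, respectively.

A \emph{strong} field algebra is one that satisfies the $n$-th product axiom
\cite[Section~3]{BK}. All vertex algebras are strong. We need only the
following consequences of that axiom for a pair $(a,b)$
(see \cite[Section~4]{BK}):
\begin{equation}\label{strong}
\begin{split}
Y(a.b,z)&=a_+(z)b(z)+b(z)a_-(z),\\
[a_-(z),b(w)]&=i_{z,w}Y(a_-(z-w)b,w).
\end{split}
\end{equation}

Now let $R$ be a $\CC[T]$-module and let
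$V=\tens(R)=\bigoplus_{m\ge0}R^{\ot m}$, the tensor products being over $\CC$.
We put $\vac=1$ and $V^+=\bigoplus_{m\ge1}R^{\ot m}$, and let $T$ act on $V$
as a derivation.

\begin{definition}
A \emph{non-linear $\la$-product} on $R$ is a linear map $R\ot R\to V[\la]$,
written $a_\la b=\sum_{j\ge0}\la^ja_{(j)}b/j!$, which is \emph{sesquilinear}:
\[
(Ta)_\la b=-\la\,a_\la b,\qquad a_\la(Tb)=(\la+T)\,a_\la b.
\]
If its values lie in $R[\la]$, then $R$ is a \emph{conformal algebra}.
An \emph{admissible structure} is a field algebra structure on $(V,\vac,T)$
whose $\la$-product restricts to the given one on $R\times R$, and for which
$a.C=a\ot C$ for all $a\in R$, $C\in V$.
\end{definition}

A $\CC[T]$-linear map $f$ from $R$ to a field algebra $W$ extends to a
$\CC[T]$-linear map $\wf\colon V\to W$ by $\wf(\vac)=\vac$ and
$\wf(a\ot C)=f(a).\wf(C)$. We say that $f$ \emph{preserves the $\la$-product}
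if $\wf(a_\la b)=f(a)_\la f(b)$ for all $a,b\in R$.

\section{The Free Wick Formula}\label{sec:wick}

In this section $Y$ is any state--field correspondence on a vector space $V$.
Put $\pa_z^{[j]}=(-\pa_z)^j/j!$. For $A,B\in V$, write $S^j=A_{(j)}B$ and
define
\begin{align*}
P_{A,B}(z,w)&=\sum_{j\ge0}\pa_z^{[j]}\,i_{z,w}\frac{S^j_+(w)+S^j_-(z)}{z-w}\,,\\
Q_{A,B}(z,w)&=A_-(z)B_-(w)+\sum_{j\ge0}\pa_z^{[j]}\,
\frac{S^j_-(z)-S^j_-(w)}{z-w}\,.
\end{align*}
The sums are finite. The series $P_{A,B}$ has no negative powers of $w$,
whereas $Q_{A,B}(z,w)C\in z^{-1}w^{-1}V[z^{-1},w^{-1}]$ for every $C\in V$.
Since $\pa_z^{[j]}(z-w)^{-1}=(z-w)^{-j-1}$, we have
\begin{equation}\label{split}
\begin{split}
A_-(z)B(w)&-i_{z,w}Y(A_-(z-w)B,w)\\
&=Q_{A,B}(z,w)+\bigl(A_-(z)B_+(w)-P_{A,B}(z,w)\bigr).
\end{split}
\end{equation}
This is the decomposition of the left-hand side into its singular and regular
parts in $w$. Translation invariance therefore implies
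\begin{equation}\label{PQT}
P_{A,TB}=\pa_wP_{A,B},\qquad Q_{TA,B}=\pa_zQ_{A,B}.
\end{equation}
By Taylor's formula,
\begin{equation}\label{taylor}
\pa_z^{[j]}\,\frac{g(z)-g(w)}{z-w}\,\Big|_{z=w}
=\frac{(-1)^j}{(j+1)!}\,\pa_w^{j+1}g(w).
\end{equation}
Hence $Q_{A,B}(w,w)=A_-(w)B_-(w)+[A,B]_-(w)$, where
\[
[A,B]=\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}\,T^{j+1}(A_{(j)}B)
=\int_{-T}^0A_\la B\,\di\la
\]
is the bracket of \cite[Proposition~6.10]{BK}.

\begin{definition}
A triple $(A,B,C)$ is \emph{planar} if
\begin{align}
A_-(z)B_+(w)C&=P_{A,B}(z,w)C,\label{W}\\
Y(A_+(x)B,w)C&=\iota_2\bigl(A_+(z)B(w)C+Q_{A,B}(z,w)C\bigr).\label{N}
\end{align}
\end{definition}

By \eqref{split}, equation \eqref{W} is equivalent to
\begin{equation}\label{W2}
A_-(z)B(w)C=i_{z,w}Y(A_-(z-w)B,w)C+Q_{A,B}(z,w)C.
\end{equation}
At $w=0$, equation \eqref{W} is the free Wick formula \eqref{free} for
$(A,B,C)$. To see this, apply $\Res_ze^{\la z}$, which turns $\pa_z^{[j]}$
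into $\la^j/j!$ and $z^{-1}S_-(z)C$ into $\int_0^\la S_\mu C\,\di\mu$.
At $x=0$, equation \eqref{N} reads
\begin{equation}\label{N0}
Y(A.B,w)C=A_+(w)B_+(w)C+A(w)B_-(w)C+[A,B]_-(w)C.
\end{equation}
By \eqref{PQT}, equation \eqref{W} holds if and only if \eqref{free} holds for
all triples $(A,T^kB,C)$, $k\ge0$. Likewise, \eqref{N} holds if and only if
\eqref{N0} holds for all triples $(T^kA,B,C)$.

Planarity can be read off from the function $F_{A,B,C}$. Consider the subspace
\[
\cN=V[[z,w]]+w^{-1}V((z))[w^{-1}]+(z-w)^{-1}V((z))[(z-w)^{-1}]
\]
of $\cO$. It is stable under multiplication by $w^{-1}$ and $(z-w)^{-1}$,
because
\[
\frac1{w(z-w)}=\frac1z\Bigl(\frac1w+\frac1{z-w}\Bigr).
\]

\begin{lemma}\label{lem:planar}
The following conditions on a triple $(A,B,C)$ are equivalent{\rm:}
\begin{enumerate}
\item[(a)] it is planar{\rm;}
\item[(b)] it is associative and satisfies \eqref{W}{\rm;}
\item[(c)] it is associative and $F_{A,B,C}\in\cN$.
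\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_0=A_+(z)B(w)C+Y(A_-(z-w)B,w)C\in\cN$. Equations \eqref{W2} and
\eqref{N} say that the two expansions of $F_0+Q_{A,B}(z,w)C$ are $A(z)B(w)C$
and $Y(A(x)B,w)C$, respectively. So (a) implies (b) and (c), and (b) implies
(a) because $\iota_1$ is injective.

Assume (c), and write $G=F_{A,B,C}-F_0$ as $G_0+G_1+G_2$ according to the
three summands of $\cN$. The series
$\iota_2G=Y(A_+(x)B,w)C-A_+(w+x)B(w)C$ has no pole in $x$, hence $G_2=0$.
Then $G_0$ is the regular part in $w$ of $\iota_1G$. But $\iota_1G$ is the
left-hand side of \eqref{split} applied to $C$, which contains only negative
powers of $z$. Therefore $G_0=0$, and this is \eqref{W}.
\end{proof}

The next identity takes over the part played by the Jacobi identity in
\cite[Section~5]{BK}.

\begin{lemma}\label{lem:key}
Let $a,A,B,C\in V$ and $S^j=a_{(j)}A$ for $j\ge0$. Assume that \eqref{W} holds
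for $(a,A,B)$ and for all $(a,A,B_{(n)}C)$, and that $(A,B,C)$ and all
$(S^j,B,C)$ are planar. Then
\begin{equation}\label{key}
\begin{split}
a_-(u)Y(A_+(y)B,w)C-i_{u,w}Y\bigl(a_-(u-w)A_+(y)B,w\bigr)C\qquad&\\
=i_{w,y}K(u,w+y,w),&
\end{split}
\end{equation}
where $K\in w^{-1}V[u^{-1},z^{-1},w^{-1}]$ is given by
\[
K(u,z,w)=a_-(u)Q_{A,B}(z,w)C+\sum_{j\ge0}\pa_u^{[j]}\,
\frac{Q_{S^j,B}(u,w)C-Q_{S^j,B}(z,w)C}{u-z}\,.
\]
Moreover,
\begin{equation}\label{Kzz}
K(z,z,w)=a_-(z)Q_{A,B}(z,w)C+Q_{[a,A],B}(z,w)C.
\end{equation}
\end{lemma}
\begin{proof}
We compute in $V((u))((w))[[y]]$ and omit the expansion signs. By \eqref{N}
for $(A,B,C)$ and \eqref{W} for $(a,A,B_{(n)}C)$, the first term of
\eqref{key} equals
\[
a_-(u)Q_{A,B}(w+y,w)C
+\sum_j\pa_u^{[j]}\,\frac{S^j_+(w+y)B(w)C+S^j_-(u)B(w)C}{u-w-y}\,.
\]
By \eqref{W} for $(a,A,B)$, the term subtracted from it equals
\[
\sum_j\pa_u^{[j]}\,\frac{Y(S^j_+(y)B,w)C+Y(S^j_-(u-w)B,w)C}{u-w-y}\,.
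\]
By \eqref{N} and \eqref{W2} for $(S^j,B,C)$, the first numerator minus the
second is $Q_{S^j,B}(u,w)C-Q_{S^j,B}(w+y,w)C$. This proves \eqref{key}.
Formula \eqref{Kzz} follows from \eqref{taylor} and \eqref{PQT}.
\end{proof}

\section{Tensor Algebra over a Non-linear Conformal Algebra}\label{sec:A}

Let $\Gamma$ be a well-ordered abelian monoid in which $\gamma<\gamma'$
implies $\gamma+\delta<\gamma'+\delta$, for instance $\ZZ_+$. Let
$R=\bigoplus_{\gamma>0}R[\gamma]$ be graded by $\CC[T]$-submodules, and extend
the degree additively to $V=\tens(R)$. We write $V_{<d}$ and $V_{\le d}$ for
the sums of the components of degree $<d$ and $\le d$. Following \cite{DK}, we
call $R$ a \emph{non-linear conformal algebra} if it carries a non-linear
$\la$-product satisfying the \emph{grading condition}
\[
a_\la b\in V_{<\gamma+\delta}[\la],\qquad a\in R[\gamma],\ b\in R[\delta].
\]
Every conformal algebra is an example, with $R=R[1]$.

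\begin{theorem}\label{thm:A}
Let $R$ be a non-linear conformal algebra. Then $V=\tens(R)$ has exactly one
admissible structure in which the free Wick formula \eqref{free} holds for
$a,b\in R$ and $c\in V$. In this structure, all triples $(A,B,C)$ with
$B\in V^+$ are planar.
\end{theorem}

We define $A(z)C$ by induction on $d=\deg A+\deg C$, in such a way that
\begin{equation}\label{bounds}
A_+(z)C\in V_{\le d}[[z]],\qquad A_-(z)C\in z^{-1}V_{<d}[z^{-1}].
\end{equation}
Put $Y(\vac,z)=I_V$. For $a,b\in R$, put $a_+(z)C=e^{zT}a\ot C$,
$a_\la\vac=0$ and
\begin{equation}\label{def1}
a_\la(b\ot C)=(a_\la b).C+\int_0^\la(a_\la b)_\mu C\,\di\mu\,,
\end{equation}
where $a_\la b$ on the right is the given product. By the grading condition,
the right-hand side involves only pairs of smaller total degree. Once this has
been done in degree $d$, put
\begin{equation}\label{def2}
Y(a\ot B,z)C=a_+(z)B_+(z)C+a(z)B_-(z)C+[a,B]_-(z)C
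\end{equation}
for $a\in R$, $B\in V^+$. The element $[a,B]$ is known from \eqref{def1} and
has degree less than $\deg a+\deg B$. Apart from it and the operator $a_+(z)$,
the right-hand side again involves only pairs of smaller total degree. Both
formulas preserve \eqref{bounds}.

\begin{lemma}\label{lem:sf}
The map $Y$ is a state--field correspondence extending the given
$\la$-product, and $V^+.V\subset V^+$. Equation \eqref{W} holds for $A,B\in R$,
and \eqref{N} holds for $A\in R$, $B\in V^+$, in both cases for all $C\in V$.
\end{lemma}
\begin{proof}
We follow the induction above. Formula \eqref{def2} gives
$A(z)\vac=e^{zT}A$, and then \eqref{def1} with $C=\vac$ returns the given
product. Let $S=a_\la b$. Replacing $a$ by $Ta$ multiplies the right-hand side
of \eqref{def1} by $-\la$. Replacing $b\ot C$ by $T(b\ot C)$ turns it into
\[
((\la+T)S).C+S.(TC)+\int_0^\la\bigl((\la-\mu)+(\mu+T)\bigr)S_\mu C\,\di\mu
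=(\la+T)\,a_\la(b\ot C).
\]
Thus $a(z)$ is translation invariant. It follows that
$[Ta,B]+[a,TB]=T[a,B]$, so \eqref{def2} is translation invariant by the
Leibniz rule. The regular part of \eqref{def2} is that of $a_+(z)B(z)C$, whose
coefficients lie in $V^+$. Finally, \eqref{def1} and \eqref{def2} are
\eqref{free} and \eqref{N0} for the triples in question, and $TR\subset R$.
\end{proof}

\begin{lemma}\label{lem:all}
All triples with middle entry in $V^+$ are planar.
\end{lemma}
\begin{proof}
Planarity is a trilinear condition, and it is trivial when the first entry is
$\vac$. We use induction on the total degree $d$ of a homogeneous triple.

\emph{Step 1. The first entry is $a\in R$.} By Lemma~\ref{lem:sf}, we only
have to prove \eqref{W} for $(a,b\ot B,C)$, where $b\in R$, $B\in V^+$.
Lemma~\ref{lem:key} applies with $A=b$, because $(b,B,C)$ and $(a_{(j)}b,B,C)$
have degree less than $d$. Setting $y=0$ in \eqref{key}, we see that the
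left-hand side of \eqref{split} for the pair $(a,b\ot B)$, applied to $C$,
equals $K(z,w,w)$. This has only negative powers of $w$, so \eqref{W} holds.

\emph{Step 2. The triple is $(a\ot A,B,C)$ with $a\in R$ and $A,B\in V^+$.}
Put $U=[a,A]$. The triples $(A,B,C)$, $(U,B,C)$ and $(a_{(j)}A,B,C)$, $j\ge0$,
are planar by induction. For every $n\in\ZZ$, the triple $(a,A_{(n)}B,C)$ has
degree at most $d$. By Step~1 it is associative, and
$F_{a,A_{(n)}B,C}\in\cN+V((z))$. Here the summand $V((z))$ accounts for a
component of $A_{(n)}B$ along $\vac$. Hence the function
\begin{align*}
F={}&a_+(z)A_+(z)B(w)C+a(z)Q_{A,B}(z,w)C+Q_{U,B}(z,w)C\\
&+\sum_{n\ge0}(z-w)^{-n-1}F_{a,A_{(n)}B,C}+Y(U_-(z-w)B,w)C
\end{align*}
belongs to $\cN$. By Lemma~\ref{lem:planar}, it suffices to show that its
expansions are those required in Lemma~\ref{lem:F}. Recall that
\begin{equation}\label{aA}
Y(a\ot A,z)=a_+(z)A_+(z)+a(z)A_-(z)+U_-(z).
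\end{equation}
Applying this to $B(w)C$, and using \eqref{W2} for $(A,B,C)$ and $(U,B,C)$,
we get $Y(a\ot A,z)B(w)C=\iota_1F$.

On the other hand, \eqref{aA} shows that $Y(Y(a\ot A,x)B,w)C$ is the sum of
\begin{equation}\label{rest}
Y(a_+(x)A_+(x)B,w)C
\end{equation}
and the image under $\iota_2$ of the second line of $F$. It remains to compute
\eqref{rest}. The coefficients of $A_+(y)B$ lie in $V^+$, so Step~1 applies to
the triples $(a,A_+(y)B,C)$. By \eqref{W2}, the left-hand side of \eqref{key}
equals $Q_{a,A_+(y)B}(u,w)C$. The hypotheses of Lemma~\ref{lem:key} hold by
Step~1 and induction. Using \eqref{N} first for $(a,A_+(y)B,C)$ and then for
$(A,B,C)$, we obtain the following identity in $V((w))[[x,y]]$:
\begin{align*}
Y(a_+(x)&A_+(y)B,w)C\\
={}&a_+(w+x)\bigl(A_+(w+y)B(w)C+Q_{A,B}(w+y,w)C\bigr)\\
&+K(w+x,w+y,w).
\end{align*}
Put $y=x$. By \eqref{Kzz}, the result is the image under $\iota_2$ of the
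first line of $F$.
\end{proof}

Triples with middle entry $\vac$ are always associative, so
Lemmas~\ref{lem:planar}, \ref{lem:sf} and~\ref{lem:all} show that $Y$ is an
admissible structure. It is universal in the following sense.

\begin{proposition}\label{prop:univ}
Let $W$ be a field algebra and let $f\colon R\to W$ preserve the
$\la$-product. If \eqref{free} holds in $W$ for $a,b\in f(R)$ and $c\in W$,
then $\wf\colon V\to W$ is a homomorphism of field algebras.
\end{proposition}
\begin{proof}
We prove that $\wf(A(z)C)=Y(\wf A,z)\wf C$ by induction on $\deg A+\deg C$.
Let $A\in R$. Then the regular parts agree by the definition of $\wf$, and the
singular parts agree by \eqref{def1} and induction. Next let $A=a\ot B$. By
the case just treated and induction, $\wf$ sends $a(z)B(w)C$ to the
corresponding product in $W$. Since $\iota_1$ is injective, it sends
$F_{a,B,C}$ to $F_{f(a),\wf B,\wf C}$. Now apply $\iota_2$ and take the
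coefficient of $x^0$.
\end{proof}

If $W$ is $V$ with a second admissible structure satisfying \eqref{free}, and
$f$ is the inclusion, then $\wf$ is the identity map. Hence the two structures
coincide, and Theorem~\ref{thm:A} is proved.

All products of fields in $V$ are rational; in the terminology of \cite{L},
the fields are compatible.

\begin{proposition}\label{prop:rat}
For $A^1,\dots,A^n\in V$ there is $r\ge0$ such that, for all $C\in V$,
\[
\prod_{i<j}(z_i-z_j)^r\,A^1(z_1)\cdots A^n(z_n)C
\in V[[z_1,\dots,z_n]][z_1^{-1},\dots,z_n^{-1}].
\]
\end{proposition}
\begin{proof}
We prove this for products of factors $A^i_\pm(z_i)$, by induction on their
number. We may assume that all $A^i\in V^+$. If all plus factors stand to the
left of all minus factors, take $r=0$. Otherwise some minus factor is
immediately followed by a plus factor. By \eqref{W}, this pair is a finite sum
of single factors, multiplied by negative powers of the difference of the two
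variables.
\end{proof}

\begin{example}\label{ex:fock}
Let $R=\CC[T]\ot\mathfrak h$, with $a_\la b=(a|b)\la\vac$ for a bilinear form
on $\mathfrak h$. Then \eqref{W} becomes
$a_{(m)}b_{(-n)}=m\,\delta_{m,n}(a|b)$ for $m,n\ge1$. These are the relations
of the full Fock space \cite{V}, and \eqref{def2} is the recursion for its
Wick products (cf.\ \cite{BKS}).
\end{example}

\begin{example}\label{ex:no}
Theorem~\ref{thm:A} fails without the grading condition. Let $R=\CC[T]a$ be
free, and let $a_\la a=S$, where $S=a\ot a$. Suppose that an admissible
structure satisfies \eqref{free} on $R\times R\times V$. Then $(a,a,a)$ is
planar by Lemma~\ref{lem:planar}. Put $g=S_-(z)a$. By \eqref{W} we have
$a_-(z)S=z^{-1}(S.a+g)$, so the singular part of \eqref{N0} is
\[
g=z^{-1}a\ot S+z^{-2}(S.a+g)+\pa_zg.
\]
If $g\ne0$, nothing cancels the leading pole of $z^{-2}g$. If $g=0$, then
$a\ot S=0$. Both cases are impossible.
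\end{example}

\section{Arbitrary $\la$-Products and Vertex Algebras}\label{sec:B}

We now drop the grading condition. In this section the tensor product in
$V=\tens(R)$ is written as juxtaposition.

\begin{theorem}\label{thm:B}
Let $R$ be a $\CC[T]$-module with an arbitrary non-linear $\la$-product.
\begin{enumerate}
\item[(a)] If $R$ is countably generated or free, then $\tens(R)$ has an
admissible structure.
\item[(b)] Let $R$ be free and let $W$ be a strong field algebra, for instance
a vertex algebra. Suppose that $f\colon R\to W$ preserves the $\la$-product
and that $\wf$ is surjective. Then the admissible structure can be chosen so
that $\wf\colon\tens(R)\to W$ is a homomorphism of field algebras.
\end{enumerate}
\end{theorem}

We first prove (b), writing $\pi=\wf$ and $I=\ker\pi$. The argument also
applies to $W=0$, $I=V$, and then it gives (a) for free $R$. The plan is to
split the associativity axiom into equations which can be solved one after
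another. Each of them is solved by interpolation, which is possible because
the exponent in \eqref{assoc} may depend on the triple.

For a word $A=a_1\cdots a_n$ with $a_i\in R$, the sign $\sum_A$ denotes
summation over the $2^n$ ordered pairs $(A',A'')$ of complementary subwords,
or over the $3^n$ triples $(A',A'',A''')$. This notation extends by linearity:
it is the coproduct of $V$ for which $R$ is primitive. We look for two linear
maps
\begin{align*}
\rho&\colon (V^+)^{\ot2}\to z^{-1}V[z^{-1}],& A\ot C&\mapsto\rho_A(z)C,\\
H&\colon (V^+)^{\ot3}\to z^{-1}V[z^{-1},w^{\pm1}],&
A\ot B\ot C&\mapsto H_{A,B,C}.
\end{align*}
They are required to be \emph{covariant}. This means that the actions of $T$
on the successive arguments correspond to $\pa_z$, $T-\pa_z$ for $\rho$, and
to $\pa_z$, $\pa_w$, $T-\pa_z-\pa_w$ for $H$. We also require
\begin{equation}\label{init}
\rho_a(z)b=\sum_{j\ge0}a_{(j)}b\,z^{-j-1},\qquad a,b\in R.
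\end{equation}
Extend the maps by $\rho_{\vac}(z)=I_V$, $\rho_A(z)\vac=0$ for $A\in V^+$,
$H_{\vac,B,C}=\rho_B(w)C$ and $H_{A,\vac,C}=\rho_A(z)C$. Then set
\begin{align}
Y(A,z)C&=\sum_A(e^{zT}A')\,\rho_{A''}(z)C, && A,C\in V,\label{Yrho}\\
E_{A,D,C}&=\sum_D(e^{wT}D')\,H_{A,D'',C}\in\cO, && A,D\in V,\ C\in V^+.
\label{E}
\end{align}

\begin{lemma}\label{lem:eqs}
Formula \eqref{Yrho} defines an admissible structure provided that, for all
$A,B,C\in V^+$,
\begin{align}
\rho_{(e^{xT}A)B}(w)C&=\iota_2H_{A,B,C},\label{E1}\\
\rho_A(z)Y(B,w)C&=\iota_1\sum_AE_{A',\,\rho_{A''}(z-w)B,\,C}\,.\label{E2}
\end{align}
\end{lemma}
\begin{proof}
By covariance, $Y$ is a state--field correspondence. For $a\in R$ we have
$a_+(z)C=(e^{zT}a)C$ and $a_-(z)=\rho_a(z)$. So it remains to check
associativity for $A,B,C\in V^+$. By our conventions, \eqref{E1} also holds
when $A$ or $B$ is $\vac$, and \eqref{E2} also holds when $A=\vac$. As the
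coproduct is multiplicative, \eqref{Yrho} and \eqref{E1} give
\begin{equation}\label{YE}
Y\bigl((e^{xT}A)D,w\bigr)C=\iota_2\sum_A(e^{zT}A')\,E_{A'',D,C},
\qquad A,D\in V.
\end{equation}
Let $F=\sum_A(e^{zT}A')\,E_{A'',\,\rho_{A'''}(z-w)B,\,C}\in\cO$. Then
$\iota_1F=A(z)B(w)C$ by \eqref{Yrho} and \eqref{E2}, and
$\iota_2F=Y(A(x)B,w)C$ by \eqref{Yrho} and \eqref{YE}.
\end{proof}

For a word $A=a_1\cdots a_n$, consider the following operators on $W$:
\[
L_A=f(a_1)_{(-1)}\cdots f(a_n)_{(-1)},\qquad
\bar\rho_A(z)=f(a_n)_-(z)\cdots f(a_1)_-(z).
\]
Then $\pi(AC)=L_A\pi C$. We call a value of $\rho$ or $H$ a \emph{lift} if,
respectively,
\[
\pi\bigl(\rho_A(z)C\bigr)=\bar\rho_A(z)\pi C,\qquad
\pi H_{A,B,C}=\bar\rho_B(w)\bar\rho_A(z)\pi C.
\]
The right-hand sides are multilinear and covariant, and the values fixed by
our conventions for $\vac$ are lifts.

\begin{lemma}\label{lem:lift}
If all values of $\rho$ are lifts, then $\pi(Y(A,z)C)=Y(\pi A,z)\pi C$. If all
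values entering an instance of \eqref{E1} or \eqref{E2} are lifts, then this
instance holds after applying $\pi$.
\end{lemma}
\begin{proof}
By induction on the length of $A$, formulas \eqref{strong} give
\begin{align}
Y(\pi A,z)&=\sum_AL_{e^{zT}A'}\,\bar\rho_{A''}(z),\label{W1}\\
\bar\rho_A(z)Y(b,w)&=\sum_Ai_{z,w}Y\bigl(\bar\rho_{A''}(z-w)b,w\bigr)
\bar\rho_{A'}(z),\qquad b\in W.\label{Wcomm}
\end{align}
The first claim follows from \eqref{W1}. The image of \eqref{E1} is the
identity $\bar\rho_{(e^{xT}A)B}(w)=\bar\rho_B(w)\,i_{w,x}\bar\rho_A(w+x)$
applied to $\pi C$. By \eqref{W1} we have
$\pi E_{A,D,C}=Y(\pi D,w)\bar\rho_A(z)\pi C$. So the image of \eqref{E2} is
\eqref{Wcomm} with $b=\pi B$, applied to $\pi C$.
\end{proof}

\begin{lemma}\label{lem:int}
Let $M\ge0$, $p\in z^{-1}I[z^{-1}]((w))$ and $q\in w^{-1}I[w^{-1}][[x]]$.
Then there is $h\in z^{-1}I[z^{-1},w^{\pm1}]$ such that
\[
h-p\in w^Mz^{-1}I[z^{-1}][[w]],\qquad \iota_2h-q\in x^Mw^{-1}I[w^{-1}][[x]].
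\]
\end{lemma}
\begin{proof}
Only finitely many monomials of $p$ and $q$ matter. By linearity we may assume
that $(p,q)$ is $(vz^{-j}w^i,0)$ or $(0,vw^{-j}x^i)$, with $v\in I$ and
$j\ge1$. Take $r>M+|i|+j$ and a polynomial $\chi(t)$ congruent to $1$ modulo
$t^r$ and to $0$ modulo $(1-t)^r$. Then
\[
1-\chi(w/z)\in(w/z)^r\,\CC[w/z],\qquad
\iota_2\chi(w/z)\in(x/w)^r\,\CC[[x/w]].
\]
In the first case take $h=vz^{-j}w^i\chi(w/z)$, and in the second take
$h=vw^{-j}(z-w)^i\,(1-\chi(w/z))$. The required bounds on the exponents follow
from the displayed inclusions, since $h$ is homogeneous of degree $i-j$.
\end{proof}

Next we choose convenient bases. Fix a basis $X$ of the module $R$, and let
$\om=e_1\cdots e_n$ be a word in $X$. The space
$\CC[T]e_1\ot\dots\ot\CC[T]e_n$ is freely generated by $\om$ over
$\CC[\tau_1,\dots,\tau_n]$, where $\tau_k$ is the sum of the actions of $T$ on
the first $k$ factors.

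A \emph{node} is a triple $(\om,k,m)$, where $0<k<n$ and $m$ is a monomial in
the $\tau_i$ with $i\ne k,n$. We identify it with the element of
$(V^+)^{\ot2}$ obtained by cutting $m\om$ after the $k$-th letter.
A \emph{line} is a quadruple $\ell=(\om,k,l,m)$, where $0<k<l<n$ and $m$ is a
monomial in the $\tau_i$ with $i\ne k,l,n$. We identify it with the element of
$(V^+)^{\ot3}$ obtained by cutting $m\om$ after the $k$-th and $l$-th letters.
The \emph{type} of $\ell$ is the pair $(k,l-k)$, and types are ordered
lexicographically.

The nodes form a basis of $(V^+)^{\ot2}$ over $\CC[T]^{\ot2}$, and the lines
form a basis of $(V^+)^{\ot3}$ over $\CC[T]^{\ot3}$. Thus covariant maps
$\rho$ and $H$ are given by arbitrary values $\rho(\nu;z)$ on the nodes $\nu$
and $H_\ell$ on the lines $\ell$. Condition \eqref{init} prescribes the values
on the nodes with $n=2$. These values are lifts, since $f$ preserves the
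$\la$-product. Both sides of \eqref{E1} and \eqref{E2} are covariant, so it is
enough to impose these equations on the lines.

We say that the nodes
\[
\nu_i=(\om,k,\tau_l^im),\qquad \nu^*_i=(\om,l,\tau_k^im),\qquad i\ge0,
\]
\emph{lie on} $\ell=(\om,k,l,m)$. Two distinct lines have at most one node in
common. Indeed, distinct lines with the same word and the same cuts are
disjoint. If two lines share only one cut, their monomials determine all the
exponents in the monomial of a common node.

For the line $\ell$, equations \eqref{E1} and \eqref{E2} take the form
\begin{equation}\label{line}
\sum_{i\ge0}\frac{x^i}{i!}\,\rho(\nu^*_i;w)=\iota_2H_\ell,\qquad
e^{-w\pa_z}\sum_{i\ge0}\frac{w^i}{i!}\,\rho(\nu_i;z)=H_\ell+K_\ell.
\end{equation}
Here $K_\ell$ is obtained by expanding $\ell$ into tensors $A\ot B\ot C$ of
words in the elements $T^je$, $e\in X$, and replacing each tensor by
\begin{equation}\label{Kl}
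\begin{split}
&\iota_1\Bigl(\sum_AE_{A',\,\rho_{A''}(z-w)B,\,C}-H_{A,B,C}\Bigr)\\
&\qquad-\sum_{B,\ B''\ne\vac}\rho_A(z)\bigl((e^{wT}B')\,\rho_{B''}(w)C\bigr).
\end{split}
\end{equation}
The subtracted term $H_{A,B,C}$ cancels the identical term of $E_{A,B,C}$.

A \emph{partial solution} assigns values, all of them lifts, to some nodes and
to some lines, which are called \emph{solved}. It must include the values
\eqref{init}. For every solved line, all the nodes and lines entering
\eqref{line} must have values, and \eqref{line} must hold. A partial solution
is \emph{thin} if on each unsolved line only finitely many nodes have values.

\begin{lemma}\label{lem:solve}
Let $\ell$ be an unsolved line of a thin partial solution. Then there is a
thin extension in which $\ell$ is solved. It is obtained by assigning values
to $\ell$, to finitely many lines of smaller type, to the nodes on all these
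lines, and to finitely many other nodes.
\end{lemma}
\begin{proof}
Any extension of this kind is thin, because two lines share at most one node.
Since $\pi$ is surjective, a node without a value can always be given one.

We use induction on the type of $\ell$. We first make $K_\ell$ defined.
Assign values to the finitely many nodes needed for the expressions
$\rho_{A''}(z-w)B$ and $\rho_{B''}(w)C$ in \eqref{Kl}. These expressions have
finitely many non-zero coefficients, which we expand into words, denoted by
$D$ and $G$ respectively. Two kinds of terms remain.

The first kind is $H_{A',D'',C}$. If $A'$ or $D''$ is $\vac$, it depends on
finitely many nodes. Otherwise it depends on finitely many lines. These have
smaller type than $\ell$: either $A'$ is shorter than $A$, or $A'=A$, $D=B$
and $D''$ is shorter than $B$.

The second kind is $\rho_A(z)((e^{wT}B')G)$, where $B'$ is shorter than $B$.
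If $B'=\vac$, it depends on finitely many nodes. The same holds if $G=\vac$,
since then it equals $e^{wT}i_{z,w}\rho_A(z-w)B'$. Otherwise it depends only on
the nodes lying on the finitely many lines in the expansion of
$A\ot B'\ot G$, which again have smaller type.

By induction, we can solve all these lines and assign values to all these
nodes. Now $K_\ell$ is defined. It belongs to $z^{-1}V[z^{-1}]((w))$, because
the terms of \eqref{Kl} with $A'=\vac$ carry a negative power of $z-w$, and
the other terms involve values of $\rho(\,\cdot\,;z)$ or $H$.

By thinness, there is $M$ such that $\nu_i$ and $\nu_i^*$ have no values for
$i\ge M$. Choose provisional lifts for all nodes on $\ell$ that have no values,
and a provisional lift $H^0\in z^{-1}w^{-1}V[z^{-1},w^{-1}]$ for $\ell$.
Let $q$ and $p$ be the resulting differences between the left- and right-hand
sides of the first and second equations \eqref{line}. By Lemma~\ref{lem:lift},
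their coefficients lie in $I$, so Lemma~\ref{lem:int} provides an element $h$.
Put $H_\ell=H^0+h$, and make the corrections
\begin{align*}
\sum_i\frac{x^i}{i!}\rho(\nu_i^*;w)&\ \longmapsto\
\sum_i\frac{x^i}{i!}\rho(\nu_i^*;w)+(\iota_2h-q),\\
\sum_i\frac{w^i}{i!}\rho(\nu_i;z)&\ \longmapsto\
\sum_i\frac{w^i}{i!}\rho(\nu_i;z)+e^{w\pa_z}(h-p).
\end{align*}
Only values with $i\ge M$ change, and they remain lifts. In particular, the
previously assigned values and $K_\ell$ are unaffected. Now \eqref{line} holds.
\end{proof}

Call a word in $X$ of length at least $3$ \emph{used} if one of its nodes has
a value. Call a partial solution \emph{closed} if all lines of all used words
are solved. The values \eqref{init} form a closed partial solution, so by
Zorn's lemma there is a maximal one. It is thin. Suppose that it has an
unsolved line, and solve this line by Lemma~\ref{lem:solve}. Each application
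of that lemma uses finitely many new words, and each word has countably many
lines. Hence, by a diagonal enumeration, a sequence of further applications
solves every line of every word that gets used. The union is a larger closed
partial solution, a contradiction.

Thus all lines are solved. Every node with $n\ge3$ lies on a line, so $\rho$
and $H$ are defined everywhere. Lemmas~\ref{lem:eqs} and~\ref{lem:lift} now
give part (b) of Theorem~\ref{thm:B}, and part (a) for free $R$.

For countably generated $R$ we use the analogue of K.~Stein's splitting of
countable abelian groups.

\begin{lemma}\label{lem:stein}
If $R$ is countably generated, then $R=R^\circ\oplus N$, where $R^\circ$ is
free and $N_\la R=R_\la N=0$.
\end{lemma}
\begin{proof}
Let $N$ be the common kernel of all $\CC[T]$-linear maps $R\to\CC[T]$. Since
$V[\la]$ is free both over $\CC[\la]$ and over $\CC[\la+T]$, sesquilinearity
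gives $N_\la R=R_\la N=0$. A submodule of finite rank in $R/N$ embeds in a
finite power of $\CC[T]$, so it is finitely generated. The module $R/N$ is the
union of an increasing sequence of saturated submodules of finite rank. The
successive quotients are finitely generated and torsion-free, hence free.
Therefore $R/N$ is free.
\end{proof}

Let $V^\circ=\tens(R^\circ)$. Multiplication identifies $V$ with both
$(\CC\oplus VN)\ot V^\circ$ and $V^\circ\ot(\CC\oplus NV)$. So any map
$Y\colon V^\circ\ot V^\circ\to V((z))$ extends uniquely to $V\ot V$ by the rule
\begin{equation}\label{wall}
Y(\alpha A,z)(C\beta)=(e^{zT}\alpha)\,\bigl(Y(A,z)C\bigr)\,\beta,
\qquad\alpha\in\CC\oplus VN,\ \ \beta\in\CC\oplus NV.
\end{equation}
This rule then holds for all $A,C\in V$. The extension preserves the vacuum
axioms, translation invariance and the identity $a.C=aC$, and it has
$N_\la R=R_\la N=0$.

It also preserves associativity. If $(A,B,C)$ is associative, then so is
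$(\alpha A,B,C\beta)$, with function $(e^{zT}\alpha)F_{A,B,C}\,\beta$. This
covers all triples with middle entry in $V^\circ$. The remaining middle
entries are spanned by the words $B=B_1\kappa B_2$, where $B_1,B_2\in V^\circ$
and $\kappa$ begins and ends with a letter from $N$. For these, \eqref{wall}
shows that
\[
F=\Bigl(e^{wT}\bigl((Y(A,z-w)B_1)\,\kappa\bigr)\Bigr)\,\bigl(Y(B_2,w)C\bigr)
\]
has the two expansions required in Lemma~\ref{lem:F}.

So it is enough to achieve associativity for triples in $V^\circ$. We repeat
the construction above with $W=0$, taking the arguments of $\rho$ and $H$ in
$V^\circ$ and their values in $V$. Two conventions must be added. First, put
$\rho_A(z)(C\beta)=(\rho_A(z)C)\beta$ for $\beta\in NV$. Then \eqref{Yrho}
holds for $A\in V^\circ$ and all $C\in V$. Second, for $D\in VNV$ put
$E_{\vac,D,C}=Y(D,w)C$, and $E_{A,D,C}=0$ if $A\in V^\circ\cap V^+$. Then $E$
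is still covariant, and \eqref{YE} holds for these $D$ by \eqref{wall}. Hence
the proof of Lemma~\ref{lem:eqs} applies to triples in $V^\circ$.

In the proof of Lemma~\ref{lem:solve}, a new term $Y(D,w)C$ depends on
finitely many nodes and carries a negative power of $z-w$. A word $G$ is
replaced by its longest initial segment in $V^\circ$, the rest of it being a
constant right factor. Nothing else changes. This completes the proof of
Theorem~\ref{thm:B}.

\begin{corollary}\label{cor:W}
Let $W$ be a vertex algebra strongly generated by a set $X$, and let $R$ be
the free $\CC[T]$-module with basis $X$. Then $W$ is a quotient of a field
algebra $\tens(R)$. The products $a_\la b\in\tens(R)[\la]$ for $a,b\in X$ may
be any expressions of the corresponding products in $W$ as normally ordered
polynomials in the generators.
\end{corollary}
\begin{proof}
Strong generation means that $\wf$ is surjective. Extend the chosen
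expressions to $R$ by sesquilinearity and apply Theorem~\ref{thm:B}(b).
\end{proof}

For example, let $R$ be a non-linear Lie conformal algebra which is free over
$\CC[T]$. By \cite[Theorem~3.9]{DK}, the quotient of $\tens(R)$ by a certain
subspace $\mathcal M(R)$ is a vertex algebra, and the quotient map has the
form $\wf$ with $f$ preserving the $\la$-product. Hence $\mathcal M(R)$ is a
two-sided ideal for a suitable admissible structure.

\begin{remark}
Let $R$ be free, and suppose that part of its basis spans a Leibniz conformal
subalgebra $R_1$. In the structure of \cite[Theorem~5.1]{BK} on $\tens(R_1)$,
formulas \eqref{strong} hold for $a\in R_1$, and this is all that the proof of
Lemma~\ref{lem:lift} uses. Thus that structure gives a closed partial
solution, from which the construction can be started. So in
Theorem~\ref{thm:B}(a) the field algebra $\tens(R)$ can be chosen to contain
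the field algebra $\tens(R_1)$ of Bakalov and Kac. By contrast, the structure
of Theorem~\ref{thm:A} differs from theirs whenever the $\la$-product is
non-zero, as one sees by comparing \eqref{wick} with \eqref{free}.
\end{remark}

\begin{question}
Does Theorem~\ref{thm:B}(a) hold for every $\CC[T]$-module? Can the
structures in Theorem~\ref{thm:B} be chosen so that their products of fields
are rational, as in Proposition~\ref{prop:rat}?
\end{question}

\section{Field Algebras and Zhu Algebras}\label{sec:zhu}

A field algebra $V$ is \emph{$\ZZ_+$-graded} if it is graded by weights
$\De\in\ZZ_+$ so that $\De_{A_{(n)}B}=\De_A+\De_B-n-1$. For homogeneous $A$
put
\[
A*B=\sum_{i=0}^{\De_A}\binom{\De_A}{i}A_{(i-1)}B,\qquad
A\circ B=\sum_{i=0}^{\De_A}\binom{\De_A}{i}A_{(i-2)}B,
\]
and let $V\circ V$ be the span of all elements $A\circ B$. For vertex algebras
\cite{Z} and for strong field algebras \cite[Section~8]{BK}, this subspace is a
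two-sided ideal for $*$ and the quotient is associative. Both assertions are
left open in \cite{BK} for general field algebras, and both turn out to be
false.

\begin{proposition}\label{prop:zhu}
There exist a $\ZZ_+$-graded field algebra $V$ and elements $a,c\in V$ such
that neither $(a\circ c)*a$ nor $(a*c)*a-a*(c*a)$ belongs to $V\circ V$.
\end{proposition}
\begin{proof}
Let $R$ be the free $\CC[T]$-module on $a,b,c$, with
\[
c_\la a=b,\qquad a_\la b=a,
\]
all other products of generators being zero. Let $V=\tens(R)$ be the field
algebra of Theorem~\ref{thm:A}. Give $a,b,c$ the weights $0,1,2$, let $T$
raise the weight by $1$, and extend the weights additively to $V$. The weight
rule holds for the given products and is preserved by \eqref{def1} and
\eqref{def2}. So $V$ is $\ZZ_+$-graded.

Let $\varepsilon$ be the projection onto weight $0$. All components of
$A\circ B$ have weight at least $\De_B+1$, hence $\varepsilon(V\circ V)=0$.
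Since $a_\la c=0$, we have $Q_{a,c}(z,w)a=a_-(z)c_-(w)a=z^{-1}w^{-1}a$. All
coefficients of $a_+(z)c(w)a$ have positive weight. Thus \eqref{N} gives
\[
\varepsilon\bigl(Y(a_+(x)c,w)a\bigr)=(w^{-2}-xw^{-3}+\cdots)\,a.
\]
The elements $a*c=a_{(-1)}c$ and $a\circ c=a_{(-2)}c$ have weights $2$ and $3$.
Therefore
\[
\varepsilon\bigl((a*c)*a\bigr)=(a_{(-1)}c)_{(1)}a=a,\qquad
\varepsilon\bigl((a\circ c)*a\bigr)=(a_{(-2)}c)_{(2)}a=-a.
\]
Finally, $a*(c*a)=a\ot(c\ot a+2b)$ is annihilated by $\varepsilon$.
\end{proof}

\end{document}
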